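\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Real}{\mathfrak{Re}}

\title{A Short Proof of the Gaussian Approximation for Strongly Repelling Particles on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ ordered points $e^{i\theta_j}$ with joint density proportional to $\exp\{-\frac{\beta}{2}\sum_{j\neq k}\sin^{-2}(\frac{\theta_j-\theta_k}{2})\}$, $\beta>0$. Soshnikov and Xu showed that the displacements of the points from the lattice are asymptotically Gaussian in total variation and that, after rescaling and linear interpolation, they converge in $C[0,2\pi]$ to $\sqrt{2/\beta}\,\Real\sum_{k\geq1}k^{-1}e^{ikt}Z_k$, with i.i.d.\ complex Gaussian $Z_k$. We give a short proof of both statements. One application of the Brascamp--Lieb variance inequality reduces the total variation bound to the second and fourth moments of Gaussian variables. The argument also improves that bound from $O(\log^{-3/2}n)$ to $O(n^{-1/2})$.
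\end{abstract}

\section{Introduction}

Random matrix theory supplies the best known examples of repelling particles on the unit circle. The eigenvalues in the circular ensembles of F.~Dyson \cite{Dy} have a joint density proportional to
\begin{equation}\label{cbe}
\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^{\beta},
\end{equation}
with $\beta=1,2,4$, and the same formula defines the Circular $\beta$-ensemble for every $\beta>0$. On the macroscopic scale its fluctuations are Gaussian. In 1988, K.~Johansson \cite{Jo} established the central limit theorem for smooth linear statistics. For $\beta=2$, C.~Hughes, J.~Keating and N.~O'Connell \cite{HKO} identified the limit of the logarithm of the characteristic polynomial as a Gaussian generalized function.

The same limits appear if one formally replaces the logarithm of (\ref{cbe}) by its quadratic Taylor polynomial at the equally spaced configuration. In 2017, A.~Soshnikov and Y.~Xu \cite{SX} proposed a model with inverse square repulsion in which this replacement can be justified, and deduced a functional limit theorem for the displacements of the particles. Their proof starts with a priori bounds on the energy and on the gaps. It then improves the gap bounds and the estimates of the partition function in turn, over about $\log\log n$ rounds, and controls the cubic Taylor term by Wick's formula and a covariance decay estimate. The resulting total variation bound is $O(\log^{-3/2}n)$. (We refer throughout to the arXiv version of \cite{SX}.)

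Our aim is to prove their theorems without these steps. The law of the displacements has a log-concave density $p$. Let $p_g$ be its Gaussian approximation, and let $\chi$ be a cutoff to a ball on which $-\log p$ is uniformly convex. We apply the Brascamp--Lieb inequality for $p$ to the function
$$f=\chi\sqrt{p_g/p}.$$
The mean of $f$ is at most $\int\sqrt{p\,p_g}$, which measures how close the two laws are. In the other two terms of the inequality $p$ cancels, and only Gaussian integrals remain. We therefore need no tail bound, moment bound or partition function estimate for the interacting system.

The model, the coordinates, the passage through total variation and the Fourier diagonalization of the Gaussian law are taken from \cite{SX}. The variance inequality is due to H.~Brascamp and E.~Lieb \cite{BL}. That a Poincar\'e inequality bounds total variation by Fisher information is known, see \cite[Theorem 3.1]{GLWY}. The closest arguments to ours are those of G.~Dehaene \cite{De} and of M.~Kasprzak, R.~Giordano and T.~Broderick \cite{KGB}, who use the logarithmic Sobolev inequality to bound the error of the Laplace approximation in statistics. In \cite{KGB} it is applied on a ball and the tails are estimated separately; here the cutoff makes a tail estimate for $p$ unnecessary. Convexity in the gap variables and the Brascamp--Lieb inequality are also central in the work of J.~Boursier \cite{Bo1,Bo2} on the circular Riesz gas at fixed temperature. In the normalization of \cite{Bo2}, the present model has an inverse temperature of order $n^2$.

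In what follows $n\geq2$, and $c,C$ stand for positive constants that may change from line to line. They depend only on $\beta$.

\section{Set up and notations}

Fix $\beta>0$. The angles $0\leq\theta_0\leq\cdots\leq\theta_{n-1}\leq2\pi$ have the joint density $Z_n^{-1}e^{H_{n,\beta}(\theta)}$, where
$$H_{n,\beta}(\theta)=-\frac{\beta}{2}\sum_{j\neq k}\sin^{-2}\Big(\frac{\theta_j-\theta_k}{2}\Big).$$
We use the affine coordinates $(x,\psi)\in\Gamma\times\R$ given by
$$\theta_j=\frac{2\pi j}{n}+\psi+\frac{x_j}{n^2},\qquad \Gamma=\Big\{x\in\R^n:\ \sum_{j=0}^{n-1}x_j=0\Big\}.$$
The indices of $x$ are read modulo $n$. For $1\leq l\leq n-1$, put
$$(\Delta_lx)_j=x_{j+l}-x_j,\qquad |l|_o=\min\{l,n-l\},$$
and write $|\cdot|_r$ for the $\ell^r$ norm on $\R^n$. The triangle inequality along the shorter arc gives
\begin{equation}\label{triangle}
|\Delta_lx|_r\leq|l|_o\,|\Delta_1x|_r,\qquad 1\leq r\leq\infty.
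\end{equation}
We regard $\Gamma$ as a Euclidean space with the norm
$$\|x\|=|\Delta_1x|_2,$$
and \emph{all gradients are taken with respect to this norm}. Thus $\|\nabla f\|=\sup_{\|h\|\leq1}|\partial_hf|$, where $\partial_h$ is the derivative along $h\in\Gamma$.

The $n$ cyclic gaps between the particles are $\frac{2\pi}{n}+\frac{(\Delta_1x)_j}{n^2}$, and they add up to $2\pi$. They are all positive exactly when $x$ lies in the bounded open convex set
$$\Lambda=\{x\in\Gamma:\ (\Delta_1x)_j>-2\pi n\ \text{ for all } j\}.$$
This set contains the closed ball $B=\{x\in\Gamma:\|x\|\leq n\}$. Given $x\in\Lambda$, the conditions $\theta_0\geq0$ and $\theta_{n-1}\leq2\pi$ say that
\begin{equation}\label{psi}
-\frac{x_0}{n^2}\leq\psi\leq\frac{2\pi}{n}-\frac{x_{n-1}}{n^2}.
\end{equation}
Since $H_{n,\beta}$ does not depend on $\psi$, integration over this interval shows that the law $\Prob_x$ of $x$ has a density $p$ which vanishes outside $\Lambda$ and is proportional to $e^{-W}$ on $\Lambda$. Here
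\begin{equation}\label{W}
W(x)=\frac12\sum_{l=1}^{n-1}\sum_{j=0}^{n-1}\phi_l\big((\Delta_lx)_j\big)-\log(2\pi n+x_0-x_{n-1}),
\end{equation}
$$\phi_l(u)=\beta\sin^{-2}\Big(\frac{\pi l}{n}+\frac{u}{2n^2}\Big).$$
The quadratic part of the double sum in (\ref{W}) is
\begin{equation}\label{Q}
Q(x)=\frac14\sum_{l=1}^{n-1}w_l\,|\Delta_lx|_2^2,\qquad w_l=\phi_l''(0)=\frac{\beta\,(3-2\sin^2\frac{\pi l}{n})}{2n^4\sin^4\frac{\pi l}{n}}.
\end{equation}
Observe that
\begin{equation}\label{w}
w_l=w_{n-l},\qquad c\,|l|_o^{-4}\leq w_l\leq C|l|_o^{-4}.
\end{equation}
Let $\Prob_g$ be the Gaussian law on $\Gamma$ whose density $p_g$ is proportional to $e^{-Q}$, and let $\E_g$ be its expectation. This is the Gaussian law of \cite{SX}, where $-Q$ is called $G$.

We need two lemmas. The first comes from Taylor's formula.

\begin{lemma}\label{taylor}
The function $W$ is smooth and convex on $\Lambda$. For $x\in B$ and $h\in\Gamma$,
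\begin{equation}\label{hess}
\partial_h^2W(x)\geq c\,\|h\|^2
\end{equation}
and
\begin{equation}\label{grad}
\|\nabla(W-Q)(x)\|\leq\frac{C}{n}\big(1+|\Delta_1x|_4^2\big).
\end{equation}
\end{lemma}

The second is a form of the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} and has nothing to do with the particular model. Its point is that uniform convexity is required only on the support of the test function. A short proof is recalled in the Appendix.

\begin{lemma}\label{BL}
Let $W$ be a smooth convex function on an open convex subset $\Lambda$ of a Euclidean space, and let $p$ be a probability density on $\Lambda$ proportional to $e^{-W}$. Let $f\in C_c^\infty(\Lambda)$ and $\kappa>0$. If $\partial_h^2W\geq\kappa\|h\|^2$ on the support of $f$ for all $h$, then
$$\int f^2p-\Big(\int fp\Big)^2\leq\frac1\kappa\int\|\nabla f\|^2p.$$
\end{lemma}

\section{Main theorems}

All the results follow from a lower bound on the overlap $\rho=\int_\Gamma\sqrt{p\,p_g}$ of the two densities.

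\begin{proposition}\label{overlap}
We have $1-\rho^2\leq C/n$.
\end{proposition}

\begin{theorem}\label{TV}
For every measurable set $A\subset\Gamma$,
$$|\Prob_x(A)-\Prob_g(A)|\leq\frac{C}{\sqrt n}.$$
\end{theorem}

Let $\zeta_n\in C[0,2\pi]$ be the piecewise linear function with nodes $\zeta_n(\frac{2\pi j}{n})=\frac{x_j}{\sqrt n}$, $0\leq j\leq n$. As in \cite{SX}, let $Z_k=X_k+iY_k$, where all $X_k,Y_k$ are independent real standard Gaussian variables, and let $\zeta$ be the continuous version of
$$\zeta(t)=\sqrt{\frac2\beta}\,\Real\sum_{k=1}^\infty\frac{e^{ikt}}{k}Z_k=\sqrt{\frac2\beta}\,\sum_{k=1}^\infty\frac{X_k\cos kt-Y_k\sin kt}{k}.$$
It is a centered Gaussian process with covariance
$$K(s,t)=\frac2\beta\sum_{k=1}^\infty\frac{\cos k(s-t)}{k^2}.$$
The next statement is the main theorem of \cite{SX}.

\begin{theorem}\label{weak}
For every $\beta>0$, the random functions $\zeta_n$ converge in distribution to $\zeta$ in $C[0,2\pi]$. In particular, the finite dimensional distributions converge.
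\end{theorem}

The two corollaries in \cite{SX} follow from it.

\begin{corollary}\label{CLT}
Let $g$ be a real continuous $2\pi$-periodic function whose Fourier coefficients $\hat g_k=\frac1{2\pi}\int_0^{2\pi}g(t)e^{-ikt}dt$ satisfy $\sum_k|k|^{3/2}|\hat g_k|<\infty$. Then $\sqrt n\sum_{j=0}^{n-1}g(\theta_j)-n^{3/2}\hat g_0$ converges in distribution to $N\big(0,\frac2\beta\sum_{k\geq1}|\hat g_k|^2\big)$.
\end{corollary}

\begin{corollary}\label{max}
The variables $n^{-1/2}\max_j|x_j|$ converge in distribution to $\max_t|\zeta(t)|$.
\end{corollary}

\section{Proof of Lemma \ref{taylor}}

\begin{proof}
With $\tau=\frac{\pi l}{n}+\frac{u}{2n^2}$, differentiation gives
$$\phi_l''(u)=\frac{\beta\,(3-2\sin^2\tau)}{2n^4\sin^4\tau},\qquad \phi_l'''(u)=-\frac{\beta\,(3-\sin^2\tau)\cos\tau}{n^6\sin^5\tau}.$$
If $x\in\Lambda$ and $u=(\Delta_lx)_j$, then $\tau$ is half the sum of $l$ consecutive gaps, so $0<\tau<\pi$. Hence every term of (\ref{W}), including $-\log(2\pi n+x_0-x_{n-1})$, is smooth and convex on $\Lambda$.

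If $|u|\leq n|l|_o$, then $|\tau-\frac{\pi l}{n}|\leq\frac{|l|_o}{2n}$, and so $\frac{|l|_o}{n}\leq\sin\tau\leq\frac{4|l|_o}{n}$. In this range, therefore,
\begin{equation}\label{derivatives}
\phi_l''(u)\geq\frac{c}{|l|_o^4},\qquad|\phi_l'''(u)|\leq\frac{C}{n|l|_o^5}.
\end{equation}
Let $x\in B$. By (\ref{triangle}) with $r=\infty$, every $(\Delta_lx)_j$ is in this range. Keeping only the terms with $l=1$ in $\partial_h^2W$, we get (\ref{hess}).

For (\ref{grad}), put $R_l(u)=\phi_l'(u)-\phi_l'(0)-w_lu$. Since $\sum_j(\Delta_lh)_j=0$, the constants $\phi_l'(0)$ contribute nothing, and
$$\partial_h(W-Q)(x)=\frac12\sum_{l=1}^{n-1}\sum_{j=0}^{n-1}R_l\big((\Delta_lx)_j\big)(\Delta_lh)_j-\frac{h_0-h_{n-1}}{2\pi n+x_0-x_{n-1}}.$$
The last term is at most $\|h\|/n$ in absolute value. By Taylor's formula and (\ref{derivatives}), $|R_l(u)|\leq Cu^2/(n|l|_o^5)$ for $|u|\leq n|l|_o$. The Cauchy--Schwarz inequality in $j$, followed by (\ref{triangle}), bounds the absolute value of the double sum by
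$$\frac Cn\sum_{l=1}^{n-1}\frac{|\Delta_lx|_4^2\,|\Delta_lh|_2}{|l|_o^5}\leq\frac Cn\,|\Delta_1x|_4^2\,\|h\|\sum_{l=1}^{n-1}\frac1{|l|_o^2}.$$
The last sum is at most $\pi^2/3$, which proves (\ref{grad}).
\end{proof}

\section{Estimates for the Gaussian distribution}

Under $\Prob_g$, the vector $x$ is standard Gaussian for the Euclidean norm $\sqrt{2Q}$, and $Q(x)\geq c\|x\|^2$ by (\ref{Q}) and (\ref{w}). So if a linear functional $L$ on $\Gamma$ satisfies $|L(x)|\leq a\|x\|$ for all $x$, then $L$ is a centered Gaussian variable with
\begin{equation}\label{linear}
\E_gL^2\leq Ca^2,\qquad\E_gL^4\leq Ca^4.
\end{equation}
Taking $L(x)=(\Delta_1x)_j$ and $a=1$, and summing over $j$, we obtain
\begin{equation}\label{moments}
\E_g\|x\|^2\leq Cn,\qquad\E_g|\Delta_1x|_4^4\leq Cn.
\end{equation}
This is all that Theorem \ref{TV} requires. The following lemma will identify the limit in Theorem \ref{weak}.

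\begin{lemma}\label{cov}
If integers $j=j(n)$ and $m=m(n)$ satisfy $\frac{2\pi j}{n}\to s$ and $\frac{2\pi m}{n}\to t$, then $\frac1n\E_g\,x_jx_m\to K(s,t)$.
\end{lemma}

\begin{proof}
The matrix $\frac12\sum_lw_l\Delta_l^T\Delta_l$ of the form $2Q$ is circulant. Its eigenvectors are $(e^{2\pi ikj/n})_{0\leq j<n}$, $0\leq k<n$, and its eigenvalues are
$$\lambda_k=2\sum_{l=1}^{n-1}w_l\sin^2\frac{\pi kl}{n}.$$
The hyperplane $\Gamma$ is orthogonal to the eigenvector with $k=0$ in the usual inner product. Hence
\begin{equation}\label{fourier}
\frac1n\E_g\,x_jx_m=\sum_{k=1}^{n-1}\frac{1}{n^2\lambda_k}\cos\frac{2\pi k(j-m)}{n}.
\end{equation}
Fix $k\geq1$. By (\ref{w}), the $l$-th term of $n^2\lambda_k$ is at most $Ck^2/|l|_o^2$. By (\ref{Q}), $w_l\to\frac{3\beta}{2\pi^4l^4}$ for each fixed $l$. Pairing $l$ with $n-l$ and using dominated convergence, we find
$$n^2\lambda_k\longrightarrow4\sum_{l=1}^\infty\frac{3\beta}{2\pi^4l^4}\,(\pi kl)^2=\beta k^2.$$
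The term $l=1$ alone shows that $n^2\lambda_k\geq c|k|_o^2$ for all $1\leq k\leq n-1$. We may therefore pair $k$ with $n-k$ in (\ref{fourier}) and apply dominated convergence once more. The limit is $K(s,t)$.
\end{proof}

\section{Proof of Proposition \ref{overlap} and Theorem \ref{TV}}

\begin{proof}[Proof of Proposition \ref{overlap}]
Fix a smooth function $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The cutoff $\chi(x)=\eta(\|x\|/n)$ is smooth, is supported in $B$, and satisfies $\|\nabla\chi\|\leq C/n$. Define $f\in C_c^\infty(\Lambda)$ by
$$f=\chi\sqrt{p_g/p}.$$
Because $p_g/p$ is a constant multiple of $e^{W-Q}$ on $\Lambda$,
$$\nabla f=\Big(\nabla\chi+\frac{\chi}{2}\,\nabla(W-Q)\Big)\sqrt{p_g/p}.$$
We estimate the three integrals in Lemma \ref{BL}. First,
$$0\leq\int fp=\int\chi\sqrt{p\,p_g}\leq\rho.$$
Next, by Markov's inequality and (\ref{moments}),
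$$\int f^2p=\E_g\chi^2\geq1-\Prob_g\Big(\|x\|>\frac n2\Big)\geq1-\frac Cn.$$
Finally, by (\ref{grad}) and (\ref{moments}),
$$\int\|\nabla f\|^2p=\int_B\Big\|\nabla\chi+\frac\chi2\,\nabla(W-Q)\Big\|^2p_g\leq\frac{C}{n^2}\big(1+\E_g|\Delta_1x|_4^4\big)\leq\frac Cn.$$
By Lemma \ref{taylor}, the hypotheses of Lemma \ref{BL} hold with $\kappa=c$. It gives $1-\frac Cn-\rho^2\leq\frac Cn$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TV}]
Write $p-p_g=(\sqrt p-\sqrt{p_g})(\sqrt p+\sqrt{p_g})$. By the Cauchy--Schwarz inequality and Proposition \ref{overlap},
$$|\Prob_x(A)-\Prob_g(A)|\leq\frac12\int_\Gamma|p-p_g|\leq\frac12\sqrt{(2-2\rho)(2+2\rho)}=\sqrt{1-\rho^2}\leq\frac{C}{\sqrt n}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{weak}}

\begin{proof}
By Theorem \ref{TV}, we may assume that $x$ has the law $\Prob_g$. Then $\zeta_n$, which depends linearly on $x$, is a centered Gaussian process. Its slope on the $j$-th segment is $\frac{\sqrt n}{2\pi}(\Delta_1x)_j$, so $\int_0^{2\pi}(\zeta_n')^2=\frac{1}{2\pi}\|x\|^2$. By the Cauchy--Schwarz inequality, $|\zeta_n(t)-\zeta_n(s)|\leq|t-s|^{1/2}\|x\|$. Now (\ref{linear}) gives
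\begin{equation}\label{increments}
\E_g|\zeta_n(t)-\zeta_n(s)|^2\leq C|t-s|,\qquad\E_g|\zeta_n(t)-\zeta_n(s)|^4\leq C|t-s|^2.
\end{equation}
By the first bound, moving $t$ to the nearest node changes $\zeta_n(t)$ by $O(n^{-1/2})$ in $L^2$. Lemma \ref{cov} thus yields $\E_g\,\zeta_n(s)\zeta_n(t)\to K(s,t)$ for all $s,t$. Since the processes are centered and Gaussian, their finite dimensional distributions converge to those of $\zeta$.

In particular, the sequence $\zeta_n(0)$ is tight. This fact and the second bound in (\ref{increments}) are the hypotheses of Kolmogorov's criterion for tightness in $C[0,2\pi]$, see \cite[Theorem 12.3]{Bi}. Tightness and the convergence of finite dimensional distributions prove the theorem.
\end{proof}

\section{Proofs of Corollaries \ref{CLT} and \ref{max}}

\begin{proof}
Corollary \ref{max} follows from the continuous mapping theorem, because $n^{-1/2}\max_j|x_j|=\max|\zeta_n|$.

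In Corollary \ref{CLT}, the hypothesis implies $g\in C^1$. Put $t_j=\frac{2\pi j}{n}$. Expanding $g(t_j+\psi)$ in its Fourier series and using the mean value theorem, we get
$$\sqrt n\sum_{j=0}^{n-1}g(\theta_j)-n^{3/2}\hat g_0=n^{3/2}\sum_{m\neq0}\hat g_{mn}e^{imn\psi}+\frac1n\sum_{j=0}^{n-1}g'(\tau_j)\,\zeta_n(t_j),$$
with $\tau_j$ between $t_j+\psi$ and $\theta_j$. The first term on the right is bounded by $\sum_{|k|\geq n}|k|^{3/2}|\hat g_k|\to0$. By (\ref{psi}), $|\tau_j-t_j|\leq\frac{2\pi}{n}+2n^{-3/2}\max|\zeta_n|$. Since $g'$ is uniformly continuous and $(\zeta_n)$ is tight in $C[0,2\pi]$, the difference between the second term and $\frac1{2\pi}\int_0^{2\pi}g'\zeta_n$ tends to zero in probability. By Theorem \ref{weak}, this integral converges in distribution to $\frac1{2\pi}\int_0^{2\pi}g'\zeta$. The limit is a centered Gaussian variable of variance $\frac2\beta\sum_{k\geq1}k^{-2}|k\hat g_k|^2=\frac2\beta\sum_{k\geq1}|\hat g_k|^2$.
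\end{proof}

\section{Appendix}

We derive Lemma \ref{BL} from Pr\'ekopa's theorem \cite{Pr}: if $I$ is an open interval, $\Lambda$ is an open convex set and $\Phi$ is convex on $I\times\Lambda$, then $t\mapsto\log\int_\Lambda e^{-\Phi(t,x)}dx$ is concave on $I$. Linearization arguments of this kind are standard, see \cite{BoL,CK}. We include one to cover the exact form stated above.

\begin{proof}[Proof of Lemma \ref{BL}]
Fix $\varepsilon>0$ and put
$$b=\kappa^{-1}\|\nabla f\|^2+\varepsilon,\qquad\Phi(t,x)=W(x)+tf(x)+\frac{t^2}{2}\,b(x).$$
At a point $(0,x)$ with $x\in\operatorname{supp}f$, the second derivative of $\Phi$ in a direction $(s,h)\neq0$ is
$$s^2b+2s\,\partial_hf+\partial_h^2W\geq\varepsilon s^2+\kappa^{-1}\|s\nabla f+\kappa h\|^2>0.$$
By compactness, there is $t_0>0$ such that the Hessian of $\Phi$ is positive definite whenever $|t|<t_0$ and $x\in\operatorname{supp}f$. Off the support of $f$ we have $\Phi=W+\varepsilon t^2/2$, whose Hessian is nonnegative. Thus $\Phi$ is convex on $(-t_0,t_0)\times\Lambda$, and $M(t)=\log\int e^{-tf-t^2b/2}\,p$ is concave near $0$. As $f$ and $b$ are bounded, we may differentiate under the integral:
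$$0\geq M''(0)=\int f^2p-\Big(\int fp\Big)^2-\int b\,p.$$
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\end{document}
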